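\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\an}{\textnormal{An}^G}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}_n^G(M)}
\newcommand{\Z}{\mathcal{Z}_n^G(M;\mZ_2)}
\newcommand{\CG}{\mathcal{C}^G}
\newcommand{\SG}{\mathcal{S}^G}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mF}{\mathbf{F}}
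\newcommand{\md}{\mathbf{d}}
\newcommand{\bPi}{{\bm \Pi}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ind}{\operatorname{Index}_G}

\title[A short proof of the equivariant Morse index bound]{A short proof of the equivariant Morse index bound for min-max $G$-invariant minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically on a closed manifold, with all orbits of codimension between $3$ and $7$. T.~Wang proved that the width of a $k$-dimensional equivariant homotopy class is attained by a smooth embedded minimal $G$-hypersurface $\Sigma$ with $\Ind(\Sigma)\leq k$. We give a short proof in which the metric is never perturbed: the index bound follows from Taylor's formula and a finite covering. We also prove the existence and regularity statements on which it rests, without gluing replacements. For every invariant metric, $\Sigma$ is found in the critical set of any prescribed min-max sequence.
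\end{abstract}

\maketitle

\section{Introduction}

The min-max theory of Almgren and Pitts \cite{pitts}, with the regularity theory of Schoen--Simon \cite{schoensimon}, produces a closed minimal hypersurface from a nontrivial family of cycles. Morse theory suggests that a family with $k$ parameters should produce a hypersurface of index at most $k$. Marques--Neves \cite{mn16} proved this in ambient dimensions $3$ to $7$.

If the manifold has symmetries, one can restrict the construction to invariant cycles. This was proposed by Pitts--Rubinstein \cite{pittsrubinstein}. It was carried out by Ketover \cite{ketover} for finite groups in dimension three, by Liu \cite{liu} for connected groups, and by Wang \cite{wang22,wang23} in the Almgren--Pitts setting. The relevant index is then $\Ind$, which counts only invariant variations. Our purpose is to give a simple and complete proof of the following theorem of Wang \cite{wangindex}. The precise statement is Theorem \ref{Thm: main}.

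\begin{theorem}\label{Thm: 1}
Let a compact Lie group $G$ act by isometries on a closed connected Riemannian manifold $M^{n+1}$, with $3\leq {\rm codim}(G\cdot p)\leq 7$ for all $p\in M$. Let $\bPi$ be a $G$-homotopy class of families of invariant cycles over a $k$-dimensional complex. Then the critical set of every min-max sequence for $\bPi$ contains a closed smooth embedded minimal $G$-hypersurface $\Sigma$, with integer multiplicities, such that $\Ind(\Sigma)\leq k$.
\end{theorem}

In \cite{wangindex}, membership in a prescribed critical set is obtained for $G$-bumpy metrics only. The proof there follows \cite{mn16}. It uses an equivariant bumpy metrics theorem, a compactness theorem for min-max hypersurfaces, invariant minimal foliations and Jacobi fields to show that generically there are finitely many candidates. It avoids those of large index by a gradient flow, and then passes to a limit of metrics. None of these steps is needed here.

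Two other ways around bumpy metrics are known. Building on Song \cite{song}, Li \cite{li} constructed hierarchical deformations, in which gradient flows are organized by induction over the skeleta of the parameter space; see also Gaudet--Talipov \cite{gaudettalipov}. These works do not involve a group. Caju--Gaspar--Marx-Kuo \cite{cgm} bound the equivariant index of limits of invariant Allen--Cahn solutions, and compare the Allen--Cahn widths with the equivariant volume spectrum. We use neither method.

\subsection{Shrinking the critical set}
The difficulty in an index bound is that pushing a family away from one hypersurface of large index may push it onto another. We remove the difficulty by making the push arbitrarily small. Near a varifold with $k+1$ unstable directions, a push of size $s$ lowers the mass by a multiple of $s^2$, and it does so on a ball \emph{whose radius does not depend on $s$}. Letting $s\to0$ deletes this ball from the critical set and adds nothing to it. The notion of a \emph{carrier} (Definition \ref{Def: carrier}) makes this precise. By compactness, finitely many deletions suffice.

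The direction of the push comes from the usual general position argument in $\R^{k+1}$, as in Lazer--Solimini \cite{lazersolimini} and \cite{mn16}. Small second-order deformations without a nondegeneracy assumption were used in Hilbert spaces by Fang--Ghoussoub \cite{fangghoussoub}.

\subsection{Existence and regularity}
In the generality of Theorem \ref{Thm: 1}, the underlying min-max theorem is itself a result of \cite{wangindex}. We therefore prove it too, and quote no theorem of min-max theory. Almost minimizing varifolds, their replacements and the selection of disjoint annuli are ideas of Almgren and Pitts \cite{pitts}, adapted to group actions in \cite{wang22,wang23}. Averaging to pass from invariant to unrestricted minimality or stability goes back to Lawson \cite{lawson} and is used in \cite{liu,wang22}.

Two steps are shorter than usual. The classical regularity proof \cite{pitts,schoensimon} classifies tangent cones, glues consecutive replacements and applies unique continuation. Instead, we take a replacement in the complement of small tubes about finitely many orbits, let the tubes shrink, and compare masses (Theorem \ref{Thm: regularity}). The passage from discrete to continuous families is reduced to one identity for perimeters, \eqref{Eq: identity}. Apart from textbook material, the inputs are the theory of stable hypersurfaces (Theorem \ref{Thm: stable}) and the density of equivariant Morse functions. Both are also used in \cite{wangindex}.

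\subsection{Outline}
Section \ref{Sec: preliminary} fixes notation. Section \ref{Sec: min-max} proves existence and regularity. Section \ref{Sec: index} proves the index bound, and can be read directly after the statements of Theorem \ref{Thm: existence} and Corollary \ref{Cor: regularity}. Appendix \ref{Sec: interpolation} contains the interpolation.

\section{Preliminary}\label{Sec: preliminary}

Throughout, $M$ and $G$ are as in Theorem \ref{Thm: 1}, so that
\begin{equation}\label{Eq: orbits}
n-6\leq \dim(G\cdot p)\leq n-2\qquad\text{for all }p\in M.
\end{equation}
The Haar probability measure is $dg$. The prefix ``$G$-'' and the word ``invariant'' both mean $G$-invariant. We put $d_p=\dist(\cdot,G\cdot p)$, $B^G_t(p)=\{d_p<t\}$ and $\an(p,s,t)=\{s<d_p<t\}$.

\subsection{Notations in geometric measure theory}
We refer to \cite{maggi,simon} for the facts recalled here. Let $\V$ be the space of invariant $n$-varifolds in $M$, with the bounded Lipschitz metric $\mF$. This metric induces weak convergence, the total mass is $1$-Lipschitz, and closed sets of bounded mass are compact. For varifolds stationary in an open set $U$, the monotonicity formula shows that the density $\Theta(V,p)$ is finite and upper semicontinuous in $(V,p)$ for $p\in U$.

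Let $\CG$ be the space of invariant sets of finite perimeter, modulo sets of volume zero, with the metric $\md(E,F)={\rm Vol}(E\triangle F)$. We write $E^c$ for the complement, $\partial^*E$ for the reduced boundary, $|\partial E|$ for its varifold, $\|\partial E\|$ for its area measure, and $P(E)=\|\partial E\|(M)$. The perimeter $P$ is lower semicontinuous, and its sublevel sets are compact. We say $E_i\to E$ \emph{strictly} if $\md(E_i,E)\to 0$ and $P(E_i)\to P(E)$. By Reshetnyak's theorem, this implies $|\partial E_i|\to|\partial E|$.

The space of invariant cycles is $\Z=\{\partial E:E\in\CG\}$, with mass $\M(\partial E)=P(E)$. By the constancy theorem and the isoperimetric inequality, $\partial:\CG\to\Z$ is a double cover for the flat topology, with deck transformation $E\mapsto E^c$. A family of cycles is \emph{$\mF$-continuous} if it is continuous both in the flat topology and as varifolds. Equivalently, its local lifts are strictly continuous.

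For a smooth invariant function $f$ and $E,F\in\CG$, put
\[ [E,F]^f_t=(E\cap\{f<t\})\cup(F\cap\{f\geq t\}). \]
Suppose that $\{f=t\}$ has finite area and meets $\partial^*E$, $\partial^*F$ and the critical set of $f$ in $\mH^n$-null sets. Represent $E$ and $F$ by their points of density one. The standard cut-and-paste formula \cite[Chapter 16]{maggi} reads
\begin{equation}\label{Eq: cut}
P([E,F]^f_t)=\|\partial E\|(\{f<t\})+\|\partial F\|(\{f>t\})+\mH^n\big(\{f=t\}\cap(E\triangle F)\big).
\end{equation}

\subsection{Equivariant variations}
Given invariant vector fields $Z_1,\dots,Z_m$ and $v\in\R^m$, let $H_v$ be the time-one flow of $\sum v_iZ_i$. It is equivariant. For $V\in\V$ define
\begin{equation}\label{Eq: area function}
A^V(v)=\|(H_v)_\#V\|(M).
\end{equation}
This is the integral of a smooth Jacobian against $V$, so it and its $v$-derivatives are continuous in $(V,v)$. Replacing a vector field $Z$ by $\int_G g_*Z\,dg$ does not change $\delta V(Z)$. Hence, if $V$ is not stationary in an open $G$-set $U$, some invariant $Z_1$ compactly supported in $U$ gives $(A^V)'(0)<0$.

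For a closed embedded minimal $G$-hypersurface $\Sigma$, the \emph{equivariant Morse index} $\Ind(\Sigma)$ is the number of negative eigenvalues, with multiplicity, of the Jacobi operator on invariant normal vector fields. If $\Sigma$ carries multiplicities, its index is that of its support.

We call a minimal hypersurface $\Gamma$ \emph{stable} if
\begin{equation}\label{Eq: stability}
\int_\Gamma\big(|{\rm II}|^2+\Ric(\nu,\nu)\big)u^2\leq\int_\Gamma|\nabla u|^2\qquad\text{for all }u\in C^1_c(\Gamma).
\end{equation}
This makes sense also for one-sided $\Gamma$. Taking $u=|Z|$ shows that the second variation is then nonnegative on every compactly supported normal field $Z$.

\begin{theorem}[Schoen--Simon \cite{schoensimon}, Wickramasekera {\cite[\S3, \S18]{wickramasekera}}]\label{Thm: stable}
Let $U\subset M$ be open. Consider the stationary integral $n$-varifolds in $U$ whose singular set is $\mH^{n-1}$-null and whose regular part is stable. Their singular sets have dimension at most $n-7$, and are empty if $n\leq6$. A varifold limit of a sequence of them with bounded mass is again of this kind.
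\end{theorem}

For an open $G$-set $U$, let $\SG(U)$ be the set of $V\in\V$ whose restriction to $U$ is a smooth, properly embedded, stable minimal hypersurface (possibly empty) with locally constant integer multiplicity.

\begin{lemma}\label{Lem: stable}
\textup{(i)} The set $\SG(U)$ is closed in $\V$.

\textup{(ii)} If $V$ is stationary in $U$, and $V\in\SG(U\setminus N)$ for a finite union of orbits $N\subset U$, then $V\in\SG(U)$.
\end{lemma}

\begin{proof}
By \eqref{Eq: orbits}, an invariant set of dimension at most $n-7$ is empty. So (i) follows from Theorem \ref{Thm: stable}. In (ii) we have $\dim N\leq n-2$. Monotonicity gives $\|V\|(N)=0$, so $V$ is integral in $U$. A logarithmic cutoff extends \eqref{Eq: stability} across $N$ on the regular part. Now Theorem \ref{Thm: stable} applies again.
\end{proof}

\section{Equivariant min-max theory}\label{Sec: min-max}

\subsection{Equivariant min-max setting}
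Fix a finite cubical complex $X$ of dimension $k$ and a \emph{$G$-homotopy class} $\bPi$. This is an equivalence class of $\mF$-continuous maps $X\to\Z$ under homotopies in $\Z$ that are continuous in the flat topology. Its \emph{width} is
\[ L=\mathbf{L}(\bPi)=\inf_{\Phi\in\bPi}\max_{x\in X}\M(\Phi(x)). \]
A \emph{min-max sequence} is a sequence $\{\Phi_i\}\subset\bPi$ with $\max_X\M(\Phi_i)\to L$. Its \emph{critical set} $\mathbf{C}(\{\Phi_i\})$ is the compact set of all limits $\lim_j|\Phi_{i_j}(x_j)|$, with $i_j\to\infty$, that have mass $L$.

\begin{definition}\label{Def: carrier}
A compact set $\cK\subset\V$ of varifolds of mass $L$ is a \emph{carrier} if for every $\rho>0$ there is $\Phi\in\bPi$ such that
\begin{equation}\label{Eq: carrier}
\M(\Phi(x))\geq L\quad\Longrightarrow\quad \mF(|\Phi(x)|,\cK)<\rho .
\end{equation}
\end{definition}

Every critical set is a carrier. Indeed, if \eqref{Eq: carrier} failed for a fixed $\rho$ and each $\Phi_i$ at some $x_i$, a subsequential limit of $|\Phi_i(x_i)|$ would have mass $L$ and lie outside the critical set.

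A family $\{\an(p,s_i,t_i)\}_{i=1}^c$ is \emph{$c$-admissible} if $0<s_i<t_i$ and $t_i<s_{i+1}/2$. We put no upper bound on the radii, which only strengthens the conclusions below. The following notion from \cite{wangindex} is needed only to state the main theorem in full.

\begin{definition}\label{Def: min-max hypersurface}
Let $V\in\V$ be stationary in an open $G$-set $U$, and let $K\subset U$ be a compact $G$-set. A \emph{$G$-replacement} of $V$ in $K$ is a $G$-varifold of the same mass that is stationary in $U$, equals $V$ outside $K$, and is a smooth embedded stable minimal hypersurface with integer multiplicities in the interior of $K$. A stationary $V\in\V$ is a \emph{min-max $(c,G)$-hypersurface} if every $c$-admissible family has a member $U$ such that $V$ admits successive $G$-replacements in any finite sequence of compact $G$-subsets of $U$.
\end{definition}

Given $\Phi\in\bPi$, let $Y=\{(x,E):\partial E=\Phi(x)\}$ be the induced double cover of $X$, with involution $y\mapsto-y$. Cells and subdivisions of $Y$ are always lifted from $X$. The \emph{lift} $y\mapsto E_y$ of $\Phi$ is strictly continuous and \emph{odd}, meaning $E_{-y}=E_y^c$. The next proposition, proved in Appendix \ref{Sec: interpolation}, allows us to test the width with discrete families.

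\begin{proposition}\label{Prop: interpolation}
Given $k$ and $\Lambda<\Lambda'$, there is $\delta_0>0$ with the following property. Let $Y$ be the double cover induced by some $\Phi\in\bPi$. Suppose $\phi$ is an odd map from the vertices of a subdivision of $Y$ to $\CG$, with $P(\phi)\leq\Lambda$ and $\md(\phi(y),\phi(y'))<\delta_0$ for adjacent vertices. Then $\mathbf{L}(\bPi)<\Lambda'$.
\end{proposition}

\subsection{Almost minimizing varifolds}

\begin{definition}
Let $U$ be an open $G$-set. A \emph{$\delta$-chain in $U$ from $E$} is a finite sequence $E=F_0,F_1,\dots,F_q$ in $\CG$ with
\[ F_i\triangle E\subset U,\qquad \md(F_{i-1},F_i)<\delta,\qquad P(F_i)\leq P(E)+\delta. \]
Its \emph{gain} is $P(E)-P(F_q)$. The set $E$ is \emph{$(\epsilon,\delta)$-minimizing in $U$} if no such chain has gain greater than $\epsilon$. A varifold $V\in\V$ is \emph{almost minimizing in $U$} if for each $\epsilon>0$ there are $\delta>0$ and a set $E$, $(\epsilon,\delta)$-minimizing in $U$, with $\mF(|\partial E|,V)<\epsilon$.
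\end{definition}

Put $c_j=3^{j+1}-j-2$. Let $\cR_k$ be the set of $V\in\V$ that are almost minimizing in at least one member of every $c_k$-admissible family. Being almost minimizing in a given $U$ is a closed condition, so $\cR_k$ is closed.

\begin{lemma}\label{Lem: selection}
Attach a $c_k$-admissible family to each vertex of a cubical complex of dimension at most $k$. Then for each cell $\sigma$ one can choose an annulus $U_\sigma$ from the family of one of its vertices, so that $U_\sigma\cap U_\tau=\emptyset$ whenever $\tau$ is a proper face of $\sigma$.
\end{lemma}

\begin{proof}
By induction on $j=\dim\sigma$, we choose $U_\sigma$ among the first $c_j$ members of a family. For a vertex take the first member. For $j\geq1$ there are $3^j-1$ proper faces $\tau$. Let $\{\an(p,s_i,t_i)\}$ be the family that supplied the $U_\tau$ of largest outer radius. Every $U_\tau$ has outer radius at most $t=t_{c_{j-1}}$, so $d_p$ varies by at most $2t$ on it. For $i>c_{j-1}$ we have $s_{i+2}-t_i>3t_i>2t$. Hence each $U_\tau$ meets at most two of the members with $c_{j-1}<i\leq c_j$. There are $2(3^j-1)+1$ such members, so one of them meets no $U_\tau$.
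\end{proof}

\begin{theorem}\label{Thm: existence}
Every carrier meets $\cR_k$.
\end{theorem}

\begin{proof}
Suppose the carrier $\cK$ misses $\cR_k$. We build a discrete family that contradicts Proposition \ref{Prop: interpolation}.

{\bf Step 1: constants.}
Call a $c_k$-admissible family \emph{$\epsilon$-effective for $E$} if, for each member $U$ and each $\delta>0$, some $\delta$-chain in $U$ from $E$ has gain greater than $\epsilon$. Each $V\in\cK$ has a number $\epsilon_V>0$ and a family that is $\epsilon_V$-effective for all $E$ with $\mF(|\partial E|,V)<\epsilon_V$. Cover $\cK$ by finitely many of the balls of radius $\epsilon_V/2$ about such $V$, and let $4\epsilon$ be the least of the corresponding $\epsilon_V$. We obtain finitely many families with this property:
\begin{itemize}
\item[$(*)$] if $\mF(W,\cK)<\epsilon$, one of the families is $4\epsilon$-effective for all $E$ with $\mF(|\partial E|,W)<\epsilon$.
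\end{itemize}
Enlarge each of their annuli $U$ to an annulus $U^+\supset\overline U$, keeping the families admissible. Fix a smooth invariant $f_U:M\to[0,1]$ that vanishes on $U$ and equals $1$ outside a compact subset of $U^+$.

Take $\Phi$ satisfying \eqref{Eq: carrier} with $\rho=\epsilon$, and let $E_y$, $y\in Y$, be its lift. Then $P(E_y)<L+\epsilon$ everywhere. By compactness there is $\gamma\in(0,\epsilon)$ such that $P(E_y)\geq L-3\gamma$ implies $\mF(|\partial E_y|,\cK)<\epsilon$. Let $\delta_0$ be given by Proposition \ref{Prop: interpolation} for $\Lambda=L-\gamma$ and $\Lambda'=L$, and put $\delta=\min\{\gamma,\delta_0\}/(5k+5)$.

By \eqref{Eq: cut}, Sard's theorem and the coarea formula,
\[ \int_0^1P([E_z,E_y]^{f_U}_t)\,dt=\int(1-f_U)\,d\|\partial E_z\|+\int f_U\,d\|\partial E_y\|+\int_{E_z\triangle E_y}|\nabla f_U|. \]
The right side is continuous in $(y,z)$ and equals $P(E_y)$ when $z=y$. So we can subdivide $Y$ until, for all $y,z$ in a common cell, we have $\md(E_y,E_z)<\delta$, $\mF(|\partial E_y|,|\partial E_z|)<\delta$, and for each $U$
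\begin{equation}\label{Eq: gluing}
P([E_z,E_y]^{f_U}_t)<P(E_y)+\delta\quad\text{for some }t=t(z,y,U)\in(0,1).
\end{equation}

{\bf Step 2: the competitor.}
All choices below are made once for each pair $\pm y$ or $\pm\sigma$, and transferred to the other member by taking complements of the sets in $\CG$.

Let $Y_1$ be the subcomplex formed by the closed cells that meet $\{P(E_y)\geq L-2\gamma\}$, together with their faces. On $Y_1$ we have $P(E_y)\geq L-3\gamma$. Thus $(*)$ attaches to each vertex of $Y_1$ a family that is $4\epsilon$-effective on all cells containing that vertex. Apply Lemma \ref{Lem: selection} to the enlarged families, over the image of $Y_1$ in $X$. We get annuli $U_\sigma$, for the cells $\sigma$ of $Y_1$, with $U^+_\sigma\cap U^+_\tau=\emptyset$ when $\tau$ is a proper face of $\sigma$. Let $y_\sigma$ be the center of $\sigma$. Choose a $\delta$-chain $F^\sigma_0,\dots,F^\sigma_q$ in $U_\sigma$ from $E_{y_\sigma}$ with gain greater than $4\epsilon$. Repeating terms, we may use the same $q$ for all $\sigma$.

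Let $b_\sigma:Y\to[0,1]$ be the coordinate of the vertex $y_\sigma$ in the barycentric subdivision of $Y$, and put
\[ i_\sigma(y)=\big\lfloor q\,b_\sigma(y)/\textstyle\max_\tau b_\tau(y)\big\rfloor, \]
where $\tau$ runs over all cells of $Y$. Call a cell $\sigma$ of $Y_1$ \emph{active} at $y$ if $i_\sigma(y)>0$. Then $y$ and $y_\sigma$ lie in a common cell. The cells active at $y$ are nested, so there are at most $k+1$ of them and their annuli $U_\sigma^+$ are disjoint. If $y\in Y_1$, one of them has $i_\sigma(y)=q$. Define $\phi(y)$ by replacing $E_y$, in $U_\sigma^+$ for each active $\sigma$, with
\[ [F^\sigma_{i_\sigma(y)},E_y]^{f_{U_\sigma}}_t,\qquad t=t(y_\sigma,y,U_\sigma). \]
The map $\phi:Y\to\CG$ is odd. It need not be continuous.

{\bf Step 3: estimates.}
The sets $F_i^\sigma$ and $F_0^\sigma$ agree outside $U_\sigma$, and $\overline{U_\sigma}\subset\{f_{U_\sigma}<t\}$. By \eqref{Eq: gluing} and locality of perimeter, the change in $U^+_\sigma$ alters the perimeter by at most
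\[ P(F^\sigma_{i_\sigma(y)})-P(F^\sigma_0)+\delta. \]
This is at most $2\delta$, and at most $\delta-4\epsilon$ if $i_\sigma(y)=q$. Hence $P(\phi(y))\leq(L-2\gamma)+\gamma$ off $Y_1$, and $P(\phi(y))\leq(L+\epsilon)+\gamma-4\epsilon$ on $Y_1$. In both cases $P(\phi(y))\leq L-\gamma$.

Since $\md(E_y,F^\sigma_0)<\delta$ for active $\sigma$, the set $\phi(y)$ is within $(k+1)\delta$ of
\[ \phi_0(y)=E_y\,\triangle\,\bigcup_{\sigma}\big(F^\sigma_{i_\sigma(y)}\triangle F^\sigma_0\big). \]
In a fine enough further subdivision, adjacent vertices $y,y'$ have $|i_\sigma(y)-i_\sigma(y')|\leq1$ for all $\sigma$. At most $2k+2$ cells are active at $y$ or $y'$, so $\md(\phi_0(y),\phi_0(y'))<(2k+3)\delta$. Therefore $\md(\phi(y),\phi(y'))<(4k+5)\delta\leq\delta_0$. Proposition \ref{Prop: interpolation} gives $L<L$, which is absurd.
\end{proof}

\subsection{Regularity results}

\begin{lemma}\label{Lem: replacement}
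Let $V$ be almost minimizing in $U$. Then $V$ is stationary in $U$. For every open $G$-set $O\subset U$ there is $V^*\in\SG(O)$ that is stationary in $U$, has the same mass as $V$, and equals $V$ in $M\setminus\overline O$.
\end{lemma}

\begin{proof}
Suppose $V$ is not stationary in $U$. Then there are an invariant field supported in $U$ and $a,r>0$ such that $(A^W)'\leq-a$ on $[0,r]$ whenever $\mF(W,V)<r$. Sampling its flow finely gives $\delta$-chains of gain at least $ar$, for every $\delta$, from every $E$ with $\mF(|\partial E|,V)<r$. This contradicts the hypothesis.

Now take $E_i$, $(\epsilon_i,\delta_i)$-minimizing in $U$, with $\epsilon_i\to0$ and $|\partial E_i|\to V$. The endpoints of the $\delta_i$-chains in $O$ from $E_i$ form a compact set, because a limit of endpoints can be appended to one of the chains. Let $E_i^*$ minimize $P$ among them. Then $P(E_i)-\epsilon_i\leq P(E_i^*)\leq P(E_i)$. Concatenating chains shows that $E_i^*$ is $(\epsilon_i,\delta_i)$-minimizing in $U$, and that
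\begin{equation}\label{Eq: local min}
P(E_i^*)\leq P(F)\quad\text{if }F\in\CG,\ F\triangle E_i^*\subset O,\ \md(F,E_i^*)<\delta_i.
\end{equation}
Let $V^*$ be a subsequential limit of $|\partial E_i^*|$. It has the same mass as $V$ and equals $V$ outside $\overline O$. It is almost minimizing in $U$, hence stationary there. By Lemma \ref{Lem: stable}(i), it remains to show $|\partial E_i^*|\in\SG(O)$.

Let $B\subset O$ be a tube of volume less than $\delta_i$ about an orbit. Let $F$ be any set of finite perimeter, not necessarily invariant, with $F\triangle E_i^*\subset B$. The invariant function $w=\int_G\chi_{gF}\,dg$ equals $\chi_{E_i^*}$ outside $B$. By convexity, the coarea formula and \eqref{Eq: local min},
\[ P(F)\geq|Dw|(M)=\int_0^1P(\{w>t\})\,dt\geq P(E_i^*). \]
So $E_i^*$ locally minimizes perimeter in $O$. Its boundary $\Gamma$ in $O$ is therefore smooth outside a closed set of dimension at most $n-7$ \cite[\S37]{simon}. That set is invariant, hence empty.

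The outer normal of $\Gamma$ is invariant, so \eqref{Eq: local min} gives \eqref{Eq: stability} for invariant smooth $u$, and by approximation for invariant Lipschitz $u$ with compact support. For general $u$, pass to $(\int_G(u\circ g)^2\,dg)^{1/2}$. This preserves the left side of \eqref{Eq: stability} and, by Cauchy--Schwarz, does not increase the right side. Thus $\Gamma$ is stable.
\end{proof}

\begin{theorem}[Regularity Theorem]\label{Thm: regularity}
If $V$ is almost minimizing in $U$, then $V\in\SG(U)$.
\end{theorem}

\begin{proof}
We may assume that $S=U\cap\spt\|V\|$ is nonempty. For $p\in S$, let $\cW_p$ be the set of $W\in\SG(U)$ such that
\[ \|W\|(M)=\|V\|(M),\quad \|W\|\geq\|V\|\llcorner(M\setminus U),\quad \Theta(W,p)\geq\max\{1,\Theta(V,p)\}. \]
By Lemma \ref{Lem: stable}(i) and upper semicontinuity of density, $\cW_p$ is compact.

It suffices to find $W\in\bigcap_{p\in S}\cW_p$. Indeed, $S$ then lies in the smooth hypersurface $\Gamma=U\cap\spt\|W\|$. Since $V$ is stationary in $U$, the constancy theorem \cite[\S41]{simon} shows that in $U$ it is $\Gamma$ with a locally constant real multiplicity. The density inequality gives $\|V\|\leq\|W\|$ in $U$, and hence in $M$. The total masses agree, so $\|V\|=\|W\|$, and $V=W$ in $U$.

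By compactness, we need only find $W\in\cW_{p_1}\cap\dots\cap\cW_{p_m}$ for given $p_1,\dots,p_m\in S$. Let $N=\bigcup_jG\cdot p_j$, and let $V_r$ be given by Lemma \ref{Lem: replacement} for
\[ O_r=\{x\in U:\dist(x,N\cup(M\setminus U))>r\}. \]
Let $W$ be a limit of $V_r$ along a sequence $r\to0$. It is stationary in $U$. By Lemma \ref{Lem: stable}(i) it lies in every $\SG(O_r)$, hence in $\SG(U\setminus N)$. By Lemma \ref{Lem: stable}(ii) it lies in $\SG(U)$. Each $V_r$ has the mass of $V$ and equals $V$ near $N\cup(M\setminus U)$. This gives the two conditions on $\|W\|$, and also $\Theta(W,p_j)\geq\Theta(V,p_j)$.

It remains to see that $p=p_j$ lies in $\spt\|W\|$, for then $\Theta(W,p)\geq1$. We use the standard maximum principle argument. Suppose $\spt\|W\|$ misses a tube $B^G_{3s}(p)\subset U$. Along $G\cdot p$, the Hessian of $d_p^2$ is nonnegative and has rank at least $3$. After decreasing $s$, the function $d_p^2$ is smooth in the tube, its Hessian has positive trace on every $n$-plane there, and the tube meets $N$ only in $G\cdot p$. Since $V_r$ has density at least $1$ on its support in $O_r$, upper semicontinuity shows that this support misses $\an(p,s,2s)$ for small $r$ in our sequence. Then $V_r\llcorner B^G_{2s}(p)$ is stationary and compactly supported in the tube. It is nonzero because $p\in\spt\|V_r\|$. So its first variation along $\nabla d_p^2$ is positive, a contradiction.
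\end{proof}

\begin{corollary}\label{Cor: regularity}
Every stationary $V\in\cR_k$ is a closed smooth embedded minimal $G$-hypersurface with integer multiplicities. It is a min-max $(c,G)$-hypersurface for all $c\geq c_k$.
\end{corollary}

\begin{proof}
By Theorem \ref{Thm: regularity}, every $c$-admissible family has a member $U$ with $V\in\SG(U)$. In every compact $G$-subset of $U$, the varifold $V$ is its own $G$-replacement. This proves the second claim.

For $p\in M$ there is $t>0$ such that $V\in\SG(\an(p,s,t))$ for all $s\in(0,t)$. Otherwise, working from the outside in, we could choose a $c_k$-admissible family with $V\notin\SG(U)$ for each member $U$. By Lemma \ref{Lem: stable}(ii), $V\in\SG(B^G_t(p))$. This proves the first claim.
\end{proof}

\section{$G$-index estimates}\label{Sec: index}

We treat non-stationary varifolds and varifolds of large index together, so no separate tightening step is needed.

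\begin{definition}\label{Def: avoidable}
A varifold $V\in\V$ is \emph{avoidable} if either
\begin{itemize}
\item[(a)] $V$ is not stationary, or
\item[(b)] there are invariant vector fields $Z_1,\dots,Z_{k+1}$ for which the function \eqref{Eq: area function} has $D^2A^V(0)$ negative definite.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lem: index}
Let $V$ be a closed smooth embedded minimal $G$-hypersurface with multiplicities. If $\Ind(\spt\|V\|)\geq k+1$, then $V$ is avoidable.
\end{lemma}

\begin{proof}
Take invariant normal fields $\eta_1,\dots,\eta_{k+1}$ spanning a $(k+1)$-dimensional space on which the second variation $Q$ of $\spt\|V\|$ is negative definite. The multiplicity $m$ is invariant and locally constant. Extend $m^{-1/2}\eta_i$ to $M$ and average over $G$ to get $Z_i$. Then $D^2A^V(0)(v,v)=Q(\sum v_i\eta_i)<0$ for $v\neq0$.
\end{proof}

\begin{theorem}[Deformation Theorem]\label{Thm: deformation}
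Every avoidable varifold $V_0$ has an open neighborhood $\cB$ such that $\cK\setminus\cB$ is a carrier whenever $\cK$ is a carrier.
\end{theorem}

\begin{proof}
Use one invariant field with $(A^{V_0})'(0)<0$ in case (a), and the given $k+1$ fields in case (b). By continuity there are $a,r\in(0,1)$ such that, for $\mF(V,V_0)\leq3r$ and $|v|\leq r$,
\[ (A^V)'(v)\leq-a\ \text{ in case (a)},\qquad D^2A^V(v)\leq-2a\,{\rm Id}\ \text{ in case (b)}. \]
Let $\cB$ be the open ball of radius $r$ about $V_0$.

Let $\cK$ be a carrier and let $\rho>0$. Choose $s\in(0,r)$ so small that
\begin{equation}\label{Eq: small push}
\mF((H_v)_\#V,V)<\rho/2\qquad\text{for }|v|\leq s,\ \mF(V,V_0)\leq3r.
\end{equation}
Next, take $\Phi\in\bPi$ satisfying \eqref{Eq: carrier} with $\rho'=\min\{\rho/2,\,r,\,as^2/2\}$ in place of $\rho$. Write $V_x=|\Phi(x)|$. By compactness of $X$ there is $\theta\in(0,as^2/2)$ such that
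\begin{equation}\label{Eq: margin}
\M(\Phi(x))\geq L-\theta\quad\Longrightarrow\quad\mF(V_x,\cK)<\rho'.
\end{equation}

We now choose a continuous unit vector $w(x)$. In case (a), put $w=1$. In case (b), consider the continuous map $\xi:X\to\R^{k+1}$, $\xi(x)=\nabla A^{V_x}(0)$. Since $\dim X=k$, a generic small translate of a piecewise linear approximation gives a nowhere zero map $\tilde\xi$ with $|\tilde\xi-\xi|<\theta$. Put $w=-\tilde\xi/|\tilde\xi|$, so that $\langle\xi,w\rangle<\theta$.

Let $\zeta:X\to[0,1]$ be continuous, equal to $1$ where $\mF(V_x,V_0)\leq2r$, and equal to $0$ where $\mF(V_x,V_0)\geq3r$. Define
\[ \Psi(x)=(H_{s\zeta(x)w(x)})_\#\Phi(x). \]
This map is $\mF$-continuous, and letting $s$ decrease to $0$ shows $\Psi\in\bPi$. In both cases Taylor's formula gives
\begin{equation}\label{Eq: Taylor}
\M(\Psi(x))\leq\M(\Phi(x))+\theta-as^2\zeta(x)^2 .
\end{equation}

Suppose $\M(\Psi(x))\geq L$. By \eqref{Eq: Taylor} and \eqref{Eq: margin}, there is $V\in\cK$ with $\mF(V_x,V)<\rho'$. If $V\in\cB$, then $\zeta(x)=1$, and \eqref{Eq: Taylor} gives
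\[ \M(\Psi(x))<L+\rho'+\theta-as^2<L, \]
which is false. So $V\in\cK\setminus\cB$, and $\mF(|\Psi(x)|,V)<\rho$ by \eqref{Eq: small push}. Thus $\Psi$ satisfies \eqref{Eq: carrier} for the compact set $\cK\setminus\cB$.
\end{proof}

\begin{theorem}\label{Thm: main}
Let a compact Lie group $G$ act by isometries on a closed connected Riemannian manifold $M^{n+1}$, with $3\leq{\rm codim}(G\cdot p)\leq7$ for all $p\in M$. Let $X$ be a $k$-dimensional cubical complex, $\bPi$ a $G$-homotopy class of $\mF$-continuous maps $X\to\Z$, and $\{\Phi_i\}$ any min-max sequence for $\bPi$. Then there is a stationary integral $G$-varifold $\Sigma\in\mathbf{C}(\{\Phi_i\})$ such that
\begin{itemize}
\item[(i)] $\spt\|\Sigma\|$ is a closed smooth embedded minimal $G$-hypersurface;
\item[(ii)] $\|\Sigma\|(M)=\mathbf{L}(\bPi)$;
\item[(iii)] $\Ind(\spt\|\Sigma\|)\leq k$;
\item[(iv)] $\Sigma$ is a min-max $(c,G)$-hypersurface for every $c\geq3^{k+1}-k-2$, and in particular for $c=(3^k)^{3^k}$.
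\end{itemize}
\end{theorem}

\begin{proof}
The set $\cK=\mathbf{C}(\{\Phi_i\})$ is a carrier, and $\cK\cap\cR_k$ is compact. Suppose all elements of $\cK\cap\cR_k$ were avoidable. Then finitely many neighborhoods $\cB_1,\dots,\cB_m$ from Theorem \ref{Thm: deformation} would cover this set. Deleting them one at a time, we would get a carrier $\cK\setminus\bigcup_j\cB_j$ disjoint from $\cR_k$. This contradicts Theorem \ref{Thm: existence}.

So some $\Sigma\in\cK\cap\cR_k$ is not avoidable. It is stationary and has mass $L$. Corollary \ref{Cor: regularity} gives (i) and (iv), and Lemma \ref{Lem: index} gives (iii).
\end{proof}

\appendix

\section{Interpolation of $G$-invariant sets}\label{Sec: interpolation}

Here we prove Proposition \ref{Prop: interpolation}. As in \cite[Chapter 3]{pitts} and \cite[\S13]{mn14}, compactness reduces the problem to a flat neighborhood of one set. We contract such a neighborhood along the level sets of a Morse function. A contraction of this type is used in \cite[\S5]{mn21}; the point here is to control its perimeter.

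A \emph{cutting function} is a smooth invariant $f:M\to(0,1)$ whose critical set is a finite union of nondegenerate critical orbits. By the Morse--Bott lemma and \eqref{Eq: orbits}, its level sets have area $O(r^2)$ in the $r$-tube about a critical orbit, uniformly in the level. Hence $\alpha(t)=\mH^n(\{f=t\})$ is finite and continuous. Also $[E,F]^f_t\in\CG$ depends $\md$-continuously on $(E,F,t)$, and runs from $F$ to $E$ as $t$ runs from $0$ to $1$.

We call $f$ \emph{transverse} to a Borel set $S$ if $\mH^n(S\cap\{f=t\})=0$ for all $t$. Let $\CG_f$ be the set of $E\in\CG$ such that $f$ is transverse to $\partial^*E$.

\begin{lemma}\label{Lem: cut}
Let $f$ be a cutting function.
\begin{itemize}
\item[(i)] The map $(D,F,t)\mapsto[D,F]^f_t$ on $\CG_f\times\CG_f\times[0,1]$ is continuous for strict convergence.
\item[(ii)] Given $E\in\CG_f$ and $\eta>0$, all $D,F\in\CG_f$ that are sufficiently $\md$-close to $E$ satisfy
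\[ P([D,F]^f_t)\leq P(D)+P(F)-P(E)+\eta\qquad\text{for all }t\in[0,1]. \]
\end{itemize}
\end{lemma}

\begin{proof}
The sets $D\triangle F$ and $F^c\triangle D$ are complementary, so \eqref{Eq: cut} gives
\begin{equation}\label{Eq: identity}
P([D,F]^f_t)+P([F^c,D]^f_t)=P(D)+P(F)+\alpha(t).
\end{equation}
Both terms on the left are lower semicontinuous, and the right side is continuous for strict convergence. So both terms are continuous, which is (i).

For (ii), let $D_i,F_i\to E$ in $\md$ and $t_i\to t$. By lower semicontinuity and \eqref{Eq: cut},
\[ \liminf_i P([F_i^c,D_i]^f_{t_i})\geq P([E^c,E]^f_t)=P(E)+\alpha(t). \]
By \eqref{Eq: identity}, the inequality in (ii) therefore holds for $(D_i,F_i,t_i)$ when $i$ is large. Since $[0,1]$ is compact, (ii) follows.
\end{proof}

\begin{lemma}\label{Lem: generic}
Given countably many $E_i\in\CG$ and finitely many cutting functions $f_j$, there is a cutting function transverse to every $\partial^*E_i$ and to every level set of every $f_j$.
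\end{lemma}

\begin{proof}
We impose countably many residual conditions on an invariant $f\in C^\infty(M)$, and then rescale $f$ affinely into $(0,1)$. By Wasserman \cite[\S4]{wasserman}, the invariant functions all of whose critical orbits are nondegenerate form an open dense set.

Let $\mu$ be a finite Borel measure that vanishes on each orbit. The function $f\mapsto\sup_t\mu(\{f=t\})$ is upper semicontinuous, so its zero set is a $G_\delta$. This set is also dense. To see this, take a smooth invariant $h:M\to\R^m$ that separates orbits; for example, embed $M$ equivariantly in a representation and use generators of the invariant polynomials. Two given points in different orbits are separated by $f+\langle b,h\rangle$ for almost every $b\in\R^m$. By Fubini's theorem, for almost every $b$ this function separates $\mu\otimes\mu$-almost every pair, so all its level sets are $\mu$-null.

Apply this to each $\|\partial E_i\|$. Let $M^{prin}$ be the union of the principal orbits. Its complement is a finite union of submanifolds of dimension at most $n$, so we can also apply it to $\mH^n$ on countably many pieces covering the complement. Thus a generic $f$ is transverse to all $\partial^*E_i$ and to $M\setminus M^{prin}$.

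Finally, $Q=(M^{prin}\cap\{df_j\neq0\})/G$ is a manifold of dimension at least $3$. The line bundle spanned by $df_j$ has codimension at least $2$ in $T^*Q$. Compactly supported functions on $Q$ lift to $M$, so Thom's transversality theorem shows that $df$ is transverse to this bundle for generic $f$. Then $df$ and $df_j$ are independent on $M^{prin}$ outside an $\mH^n$-null set. Where they are independent, their level sets meet in codimension two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: interpolation}]
Put $\eta=(\Lambda'-\Lambda)/(k+2)$, and let $\mathcal P=\{E\in\CG:P(E)\leq\Lambda'\}$, which is compact. Fix a countable $\mathcal D\subset\CG$ that is dense for strict convergence. It exists because $L^1(M)\times\R$ is separable. Balls and diameters refer to $\md$.

{\bf Step 1: finite covers.}
Set $\lambda_{k+1}=1$. For $j=k,k-1,\dots,1$ we choose a finite cover of $\mathcal P$ by open balls $B$ of radius less than $\lambda_{j+1}/12$. Each ball comes with a set $D\in\mathcal D\cap B$ and a cutting function $f$, which we call a function of \emph{stage} $j$. We require that $\mathcal D\subset\CG_f$, that $f$ is transverse to the level sets of all functions of stage greater than $j$, and that
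\begin{equation}\label{Eq: cone}
P([D,F]^f_t)\leq P(F)+\eta\qquad\text{for all }F\in B\cap\CG_f,\ t\in[0,1].
\end{equation}
Such a ball exists about each $E\in\mathcal P$. Indeed, Lemma \ref{Lem: generic} gives $f$ with the required transversality and with $E\in\CG_f$. Lemma \ref{Lem: cut}(ii), with $\eta/2$, gives $B$. Then take $D\in\mathcal D\cap B$ with $P(D)<P(E)+\eta/2$. Pass to a finite subcover, and let $\lambda_j$ be a Lebesgue number for it. Put $\delta_0=\lambda_1$.

{\bf Step 2: extension over skeleta.}
Given $\phi$, we construct an odd strictly continuous $\psi:Y\to\CG$. On the $j$-skeleton it will satisfy:
\begin{itemize}
\item[(1)] $P(\psi)\leq\Lambda+(j+1)\eta$;
\item[(2)] its values lie in $\CG_f$ for all $f$ of stage greater than $j$;
\item[(3)] the image of the boundary of each $(j+1)$-cell has diameter less than $\lambda_{j+1}$.
\end{itemize}
We define $\psi$ on one cell of each pair $\pm\sigma$, and take complements on the other. At a vertex $y$, let $\psi(y)\in\mathcal D$ approximate $\phi(y)$ strictly, closely enough for (1)--(3).

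Let $\sigma$ be a $j$-cell with center $y_\sigma$, where $j\geq1$. By (1) and (3), $\psi(\partial\sigma)$ lies in a ball $B$ of the $j$-th cover. With the corresponding $D$ and $f$, put
\[ \psi\big((1-t)y+ty_\sigma\big)=[D,\psi(y)]^f_t,\qquad y\in\partial\sigma,\ t\in[0,1]. \]
This equals $D$ at $t=1$, and is strictly continuous by (2) and Lemma \ref{Lem: cut}(i). Condition (1) follows from \eqref{Eq: cone}. Condition (2) holds because, up to a null set, the new reduced boundary lies in $\partial^*D\cup\partial^*\psi(y)\cup\{f=t\}$. Since $\md([D,F]^f_t,D)\leq\md(F,D)$, the set $\psi(\sigma)$ has diameter less than $\lambda_{j+1}/3$. Any two points on the boundary of a $(j+1)$-cube are joined through at most three facets, so (3) holds.

{\bf Step 3: conclusion.}
The map $\psi$ descends to an $\mF$-continuous $\Psi:X\to\Z$ with $\max_X\M(\Psi)\leq\Lambda+(k+1)\eta<\Lambda'$. For any cutting function $f$, the sets $[\psi(y),E_y]^f_t$ form an odd $\md$-continuous homotopy from the lift of $\Phi$ to $\psi$. Hence $\Psi\in\bPi$ and $\mathbf L(\bPi)<\Lambda'$.
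\end{proof}

\end{document}
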